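\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bphi}{\bar\Phi}
\newcommand{\hb}{\hat\beta}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Phase Diagram for Variable Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sparse regression with a Gaussian design, the best attainable number of selection errors divides the parameter space into regions of exact recovery, almost full recovery and no recovery. This partition is due to Genovese, Jin and Wasserman, and its core is a lower bound on the Hamming distance of an arbitrary procedure. We prove that bound by one change of measure, which gives a single coefficient a value between zero and the signal strength. The proof uses no optimal test, no tail estimate and no random matrix theory, and it removes the original restriction on the sample size.

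We also prove the matching upper bounds for marginal regression and the lasso, which were originally stated without proof. Both procedures threshold a score that is exactly Gaussian given the response, the coefficients and the other columns, so one calculation covers both.
\end{abstract}

\section{Introduction}

When the relevant variables in a regression are few and weak, some selection errors are unavoidable, and the natural question is how many. Consider the model
\begin{equation}\label{model}
Y=X\beta+z,\qquad z\sim N(0,I_n),
\end{equation}
where $X=[x_1,\ldots,x_p]$ is an $n\times p$ matrix and most coordinates of $\beta$ vanish. Two standard ways to locate the others are the lasso \cite{Tib}, which takes any minimizer of
\[
\|Y-Xb\|^2+\lambda\|b\|_1,
\]
and marginal regression, which sets $\hb_j=x_j^TY\cdot 1\{|x_j^TY|\ge t\}$.

Genovese, Jin and Wasserman \cite{GJW} (see also the journal version \cite{GJWY}) studied the expected number of wrong signs when $X$ is Gaussian. Their phase diagram rests on a lower bound for all procedures \cite[Theorem 5]{GJW}. They also state, without proof, that marginal regression and the lasso attain it \cite[Theorems 6 and 7]{GJW}. Shorter routes to the lower bound were later found by Ji and Jin \cite{JJ} and by Ndaoud and Tsybakov \cite{NT}. These treat one coefficient at a time and compute the Bayes risk of a normal testing problem.

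In this paper, we show that the testing problem need not be solved. Give one coefficient an intermediate value. Whatever a procedure decides about that coefficient, its decision would be wrong under one of the two values the coefficient can really take. The intermediate value can be chosen so that these two mistakes carry essentially the same weight, and that weight is the lower bound.

Section \ref{sec:main} states the results and compares the arguments with earlier ones. Section \ref{sec:proofs} contains the proofs. The lower bound is proved in Section \ref{sec:lb}, which is independent of the rest of that section.

\medskip
{\em Notation.} We write $\|\cdot\|$ for the Euclidean norm, $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bphi=1-\Phi$. The subscript $-j$ deletes the $j$-th column or coordinate, and $\sgn(0)=0$. Limits are taken as $p\to\infty$, and constants may depend on the fixed parameters. Theorem numbers and comments concerning \cite{GJW} refer to the 2009 arXiv text.

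\section{Hamming Distance under a Gaussian Design; the Three Regions}\label{sec:main}

In model (\ref{model}), let $X$, $\beta$ and $z$ be independent. The entries of $X$ are iid $N(0,1/n)$. The $\beta_j$ are iid, equal to $\tau$ with probability $\eps$ and to $0$ otherwise. For fixed $\theta>0$, $0<\vartheta<1$ and $r>0$, take
\begin{equation}\label{calib}
n=\lfloor p^{\theta}\rfloor,\qquad \eps=p^{-\vartheta},\qquad \tau=\sqrt{2r\log p}.
\end{equation}
(The calibration in \cite{GJW} prints $p^{1-\vartheta}$ for $\eps$; the proofs there use $p\eps=p^{1-\vartheta}$, as we do.) The expected Hamming distance of a procedure $\hb=\hb(X,Y)$ is
\[
d^*(\hb)=\sum_{j=1}^p P\bigl(\sgn(\hb_j)\ne\sgn(\beta_j)\bigr).
\]
Put
\[
q=\frac{(\vartheta+r)^2}{4r},\qquad
t_0=\sqrt{2q\log p}=\frac{\tau}{2}+\frac{\log(1/\eps)}{\tau}.
\]
Then $t_0\le\tau$ exactly when $r\ge\vartheta$, and expanding the square gives
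\begin{equation}\label{balance}
\eps\, e^{-(\tau-t_0)^2/2}=e^{-t_0^2/2}=p^{-q}.
\end{equation}

The main theorem is the lower bound.

\begin{theorem}\label{thm:lb}
Fix $\vartheta\in(0,1)$, $r>0$ and $\theta>0$. There is a constant $c>0$ such that, for large $p$ and uniformly over all procedures $\hb$,
\[
d^*(\hb)\ge
\begin{cases}
c\,p^{1-q}/\sqrt{\log p}, & r\ge\vartheta,\\
(1+o(1))\,p^{1-\vartheta}, & r<\vartheta.
\end{cases}
\]
\end{theorem}

This contains \cite[Theorem 5]{GJW}, which assumes $\theta>2(1-\vartheta)$ and has an unspecified factor $L(n)=n^{o(1)}$ in place of $c/\sqrt{\log p}$. The next theorem gives the upper bounds.

\begin{theorem}\label{thm:ub}
Fix $\vartheta\in(0,1)$, $r>0$, $\theta>1-\vartheta$ and $\kappa>0$, and let $t=\sqrt{2\kappa\log p}$. If $\hb$ is marginal regression with threshold $t$, or the lasso with $\lambda=2t$, then
\begin{equation}\label{ub}
d^*(\hb)\le(1+o(1))\bigl[\,2p\,\bphi(t)+p\eps\,\Phi(t-\tau)\,\bigr].
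\end{equation}
In particular, for $t=t_0$ there is a constant $C$ such that
\[
d^*(\hb)\le
\begin{cases}
C\,p^{1-q}/\sqrt{\log p}, & r>\vartheta,\\
(1+o(1))\,p^{1-\vartheta}, & r\le\vartheta.
\end{cases}
\]
\end{theorem}

Thus the two theorems match up to a constant when $r>\vartheta$, and up to $1+o(1)$ when $r<\vartheta$. When $r=\vartheta$ we have $q=\vartheta$, and they match up to a factor of order $\sqrt{\log p}$.

A large expected Hamming distance does not by itself make exact recovery improbable, so we record that statement separately. Let $\rho(\vartheta)=(1+\sqrt{1-\vartheta})^2$.

\begin{theorem}\label{thm:exact}
Fix $\vartheta\in(0,1)$, $\theta>0$ and $0<r<\rho(\vartheta)$. For every $M>0$, uniformly over all procedures,
$P(\sgn(\hb)=\sgn(\beta))=O(p^{-M})$.
\end{theorem}

For $r>\vartheta$ we have $q>\vartheta$, and $q-1$ has the sign of $r-\rho(\vartheta)$. So for $\theta>1-\vartheta$, Theorems \ref{thm:lb}--\ref{thm:exact} give the partition of \cite{GJW}, with both procedures tuned by $t=t_0$.
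\begin{itemize}
\item Region I, $r>\rho(\vartheta)$. Both procedures have $d^*\to0$, and hence recover every sign with probability tending to one.
\item Region II, $\vartheta<r<\rho(\vartheta)$. Both have $d^*=o(p\eps)$ and attain the optimal order, but no procedure recovers every sign with nonvanishing probability.
\item Region III, $r<\vartheta$. Asymptotically, no procedure improves on selecting nothing.
\end{itemize}

\begin{remark}\label{rem}
Theorems 6 and 7 of \cite{GJW} use $t=\min(t_0,\tau)$. For $r\ge\vartheta$ this is $t_0$, and Theorem \ref{thm:ub} proves them as printed. For $r<\vartheta$ the printed threshold is too low and has to be corrected, for example to $t_0$. Indeed, $t=\tau$ gives $d^*\ge p^{1-r+o(1)}\gg p^{1-\vartheta}$ for marginal regression, and also for the lasso when $1-\theta<r<\vartheta$; see Section \ref{sec:rem}. The phase diagram is unaffected.
\end{remark}

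\subsection{Comparison with earlier proofs}

The proof of the lower bound in \cite{GJW} integrates out $p-1$ coefficients and then approximates the resulting mixture likelihood. It needs eigenvalue bounds for all column submatrices, Bennett's inequality, and the condition $\theta>2(1-\vartheta)$.

The closest earlier results avoid the mixture. Ji and Jin \cite[Theorem 1.1]{JJ} bound the Hamming distance by the Bayes risk for a single normal observation, for any design with unit columns. Ndaoud and Tsybakov \cite[Theorem 2.1]{NT}, building on \cite{BNST}, reveal the other coefficients and obtain such a bound for Gaussian designs. To reach Theorem \ref{thm:lb} along these lines, one reduces to a normal mean, finds the optimal test, computes its error probabilities, and estimates normal tails at a threshold depending on the random norm $\|x_j\|$.

Holding the other coefficients fixed is the idea of these papers, and we keep it. The subsequent steps are replaced by a pointwise bound on a likelihood ratio. Changing measure to an intermediate distribution is itself classical in large deviations and testing \cite{SGB}.

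We know of no earlier written proof of the lasso bound in Theorem \ref{thm:ub}; Ke and Wang \cite{KW} compute lasso rates for block-diagonal Gram matrices. The difficulty is that $t$ may lie below $\sqrt{2\log p}$, in which case many irrelevant variables enter the fit. Our ingredients have precedents. Javanmard and Montanari \cite{JM} leave out one column to study the debiased lasso, using a larger penalty and restricted eigenvalues. Conditioning a Gaussian design on linear observations is familiar from \cite{BM}. The projection form of the lasso and its divergence come from \cite{ZHT,TT}, and our count of active constraints is in the spirit of the sampling lemma \cite{GW}. In combination they require no restricted eigenvalue estimate. Theorem \ref{thm:exact} follows the usual comparison of the true support with its nearest neighbours, as in \cite{FRG}.

\section{Proofs}\label{sec:proofs}

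\subsection{Proof of Theorem \ref{thm:lb}}\label{sec:lb}

Fix $j$, and let $P_b$ be the joint law of $(X,\beta_{-j},Y)$ when $\beta_j$ is set to the real number $b$. Fix also a real number $u$. Under $P_u$ the noise is $z=Y-X_{-j}\beta_{-j}-ux_j$, and the ratio of normal densities is
\[
\frac{dP_{u+h}}{dP_u}=\Lambda_j(h),\qquad
\Lambda_j(h)=\exp\bigl(h\,x_j^Tz-h^2\|x_j\|^2/2\bigr).
\]
With $A=\{\hb_j>0\}$, the probability of a wrong sign at $j$ is at least
\[
(1-\eps)P_0(A)+\eps P_\tau(A^c)
=E_u\bigl[(1-\eps)\Lambda_j(-u)1_A+\eps\Lambda_j(\tau-u)1_{A^c}\bigr].
\]
The law of $(x_j,z)$ depends on neither $j$ nor $u$. Summing over $j$ therefore gives
\begin{equation}\label{key}
d^*(\hb)\ \ge\ p(1-\eps)\,E\min\bigl\{\Lambda_1(-u),\ \eps\Lambda_1(\tau-u)\bigr\}.
\end{equation}

Suppose $r\ge\vartheta$, and take $u=t_0\in(0,\tau]$. On the event $\{\|x_1\|\le1,\ |x_1^Tz|\le1/\tau\}$ we have $\Lambda_1(h)\ge e^{-1-h^2/2}$ for all $|h|\le\tau$. By (\ref{balance}), both entries of the minimum are then at least $e^{-1}p^{-q}$. Given $x_1$, the variable $x_1^Tz$ is $N(0,\|x_1\|^2)$, so the event has probability at least
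\[
P(\chi_n^2\le n)\,P\bigl(|N(0,1)|\le1/\tau\bigr).
\]
The first factor tends to $1/2$ and the second is of order $1/\tau$. This proves the first bound.

Suppose $r<\vartheta$, and take $u=\tau$. Since $E(x_1^Tz)^2=1$ and $\|x_1\|^2\to1$ in probability, $\Lambda_1(-\tau)=p^{-r+o_P(1)}$. This exceeds $\eps=p^{-\vartheta}$ with probability tending to one, and the minimum in (\ref{key}) then equals $\eps$. This proves the second bound. \qed

\subsection{Proof of Theorem \ref{thm:ub}}

Set $\delta=(\log p)^{-2}$, and call a quantity \emph{negligible} if it is $O(p^{-M})$ for every $M$. We use two standard facts. First,
\begin{equation}\label{chi}
P(|\chi_n^2/n-1|>\delta)\le2e^{-n\delta^2/8},
\end{equation}
which is negligible. Second, $0<(\log\Phi)'(a)\le1+|a|$, so for $a=O(\sqrt{\log p})$,
\begin{equation}\label{shift}
\Phi\bigl(a+O(\delta\sqrt{\log p})\bigr)=(1+o(1))\Phi(a),\qquad \Phi(a)\ge p^{-O(1)}.
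\end{equation}

Let
\[
K=\{v\in\R^n:\ |x_k^Tv|\le t\text{ for all }k\},
\]
and let $K_j\supset K$ be the set obtained by dropping the constraint $k=j$. Write $\Pi$ and $\Pi_j$ for the Euclidean projections onto these convex sets. Both maps are $1$-Lipschitz and fix $0$. Define the score
\[
T_j=x_j^TR_j,\qquad
R_j=\begin{cases}Y&\text{for marginal regression},\\ \Pi_jY&\text{for the lasso}.\end{cases}
\]
In both cases $R_j$ is a function of $(X_{-j},Y)$, is nonzero almost surely, and satisfies
\begin{equation}\label{R}
\|R_j\|\le\|Y\|,\qquad \|R_j-z\|\le\|X\beta\|+\dist(z,K).
\end{equation}
The following lemmas are proved in Sections \ref{sec:l1} and \ref{sec:l2}.

\begin{lemma}\label{lem:score}
For both procedures, $|T_j|<t$ implies $\hb_j=0$, and $|T_j|>t$ implies $\sgn(\hb_j)=\sgn(T_j)$.
\end{lemma}

\begin{lemma}\label{lem:dist}
$E\dist(z,K)^2\le(2+o(1))\,p\,\bphi(t)$.
\end{lemma}

We first find the law of $T_j$. Let $U_j=\beta_jx_j+z$, so that $Y=X_{-j}\beta_{-j}+U_j$. Regressing the Gaussian vector $x_j$ on $U_j$, given $(\beta,X_{-j})$, yields
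\[
x_j=\frac{\beta_jU_j}{n+\beta_j^2}+\frac{g}{\sqrt{n+\beta_j^2}},
\]
where $g\sim N(0,I_n)$ is independent of $(\beta,X_{-j},U_j)$. This triple determines $R_j$. Hence
\begin{equation}\label{T}
T_j=\frac{\beta_j\,U_j^TR_j}{n+\beta_j^2}+\frac{\|R_j\|}{\sqrt{n+\beta_j^2}}\,Z_j,
\end{equation}
where $Z_j=g^TR_j/\|R_j\|$ is $N(0,1)$ and independent of $(\beta,R_j)$.

Next, consider the events
\begin{align*}
G&=\Bigl\{\bigl|\|z\|-\sqrt n\bigr|\le\delta\sqrt n,\ \ \|X\beta\|\le\delta\sqrt n,\ \ \tau\max_k\|x_k\|\le\delta\sqrt n\Bigr\},\\
H&=\{\dist(z,K)\le\delta\sqrt n\}.
\end{align*}
By Chernoff's bound, $\|\beta\|^2\le2p\eps\tau^2$ except with probability $e^{-p\eps/3}$. Given $\beta$, the variable $\|X\beta\|^2$ has the law of $\|\beta\|^2\chi_n^2/n$. So by (\ref{chi}), outside an event of negligible probability, $\|z\|$ is as required, $\|X\beta\|^2\le4p\eps\tau^2$, and $\max_k\|x_k\|^2\le2$. The assumption $\theta>1-\vartheta$ gives $p\eps\tau^2=o(n\delta^2)$. Therefore $P(G^c)$ is negligible.

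By Lemma \ref{lem:score}, a wrong sign at $j$ requires either $\beta_j=0$ and $|T_j|\ge t$, or $\beta_j=\tau$ and $T_j\le t$.

Consider the first possibility. On $G$ we have $\|R_j\|\le(1+2\delta)\sqrt n$, so (\ref{T}) gives
\[
P(\beta_j=0,\ |T_j|\ge t)\le2\bphi\bigl(t/(1+2\delta)\bigr)+P(G^c).
\]

Consider the second. On $G\cap H$, both $U_j$ and $R_j$ lie within $2\delta\sqrt n$ of $z$, by (\ref{R}). Then (\ref{T}) reads $T_j=(1+O(\delta))\tau+(1+O(\delta))Z_j$, with nonrandom implied constants. Since $H$ is independent of $\beta$,
\[
P(\beta_j=\tau,\ T_j\le t)\le\eps\,\Phi\bigl(t-\tau+O(\delta\sqrt{\log p})\bigr)+\eps P(H^c)+P(G^c).
\]

Finally, Markov's inequality and Lemma \ref{lem:dist} give
\[
\eps P(H^c)\le\frac{p\eps}{n\delta^2}\,(2+o(1))\,\bphi(t)=o\bigl(\bphi(t)\bigr).
\]
Adding the two error probabilities, summing over $j$ and applying (\ref{shift}) proves (\ref{ub}).

Now let $t=t_0$, and recall that $\bphi(a)\le\phi(a)/a$ for $a>0$. If $r>\vartheta$, then $t_0$ and $\tau-t_0$ are both of order $\sqrt{\log p}$, and (\ref{balance}) shows that both terms in (\ref{ub}) are $O(p^{1-q}/\sqrt{\log p})$. If $r\le\vartheta$, the first term is $o(p^{1-\vartheta})$ because $q\ge\vartheta$, and the second is at most $p^{1-\vartheta}$. \qed

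\subsubsection{Proof of Lemma \ref{lem:score}}\label{sec:l1}

For marginal regression this is the definition. For the lasso, let $R=Y-X\hb$. The optimality conditions say that $R\in K$ and $\hb_k\,x_k^TR=t|\hb_k|$ for every $k$. Thus, for every $v\in\R^n$,
\[
(Y-R)^T(v-R)=\sum_k\bigl(\hb_k\,x_k^Tv-t|\hb_k|\bigr).
\]
For $v\in K$ every summand is nonpositive, so $R=\Pi Y$. For $v=R_j$ every summand with $k\ne j$ is nonpositive. Moreover $(Y-R_j)^T(R-R_j)\le0$, because $R\in K_j$. Adding the last two relations gives
\[
\|R-R_j\|^2\le\hb_jT_j-t|\hb_j|.
\]
If $|T_j|<t$, this forces $\hb_j=0$. If $|T_j|>t$, then $R_j\notin K$ and the left side is positive, which forces $\hb_jT_j>0$. \qed

\subsubsection{Proof of Lemma \ref{lem:dist}}\label{sec:l2}

Fix $X$. For $y\in\R^n$, put $f(y)=y-\Pi y$ and $I(y)=\{k:|x_k^T\Pi y|=t\}$. By the preceding proof, applied to the response $y$, the vector $f(y)$ is a lasso fit and lies in the span of $\{x_k:k\in I(y)\}$. So $\Pi y$ is the projection of $y$ onto the affine space
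\[
\{v:\ x_k^Tv=x_k^T\Pi y\text{ for }k\in I(y)\},
\]
whose codimension is at most $|I(y)|$. Only finitely many affine spaces arise in this way. Off the null set where two of their projections agree, continuity shows that $\Pi$ coincides locally with a single one. Hence $\dv f\le|I|$ almost everywhere.

Since $0\in K$, we have $(\Pi z)^Tf(z)\ge0$, and so $\|f(z)\|^2\le z^Tf(z)$. Stein's identity \cite{Stein} states that $E\,z^Tf(z)=E\dv f(z)$ for Lipschitz $f$. Applying it and averaging over $X$,
\[
E\dist(z,K)^2\le E|I(z)|=\sum_kP(k\in I(z)).
\]
If $|x_k^T\Pi_kz|<t$, then $\Pi_kz\in K$, so $\Pi z=\Pi_kz$ and $k\notin I(z)$. The vector $\Pi_kz$ is independent of $x_k$ and has norm at most $\|z\|$. Therefore
\[
P(k\in I(z))\le2\bphi\bigl(t/(1+\delta)\bigr)+P\bigl(\|z\|>(1+\delta)\sqrt n\bigr)=(2+o(1))\,\bphi(t),
\]
by (\ref{chi}) and (\ref{shift}). \qed

\subsection{Proof of Theorem \ref{thm:exact}}

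The probability of exact recovery is largest for a posterior mode. If $\beta_j=\tau$, resetting that coordinate to $0$ multiplies the posterior probability of the true $\beta$ by $(1-\eps)\Lambda_j(-\tau)/\eps$. So the true $\beta$ can be a mode only if none of the events
\[
B_j=\{\beta_j=\tau,\ (1-\eps)\Lambda_j(-\tau)>\eps\}
\]
occurs. Given $z$, these events are independent and have a common probability $\pi(z)$.

Fix $z$ with $|\|z\|^2/n-1|\le\delta$; by (\ref{chi}), the remaining $z$ have negligible probability. When $\|x_j\|^2\le1+\delta$, the inequality in $B_j$ holds as soon as
\[
x_j^Tz<t_0-\tau-\frac{\tau\delta}{2}+\frac{\log(1-\eps)}{\tau}.
\]
Given $z$, the left side is $N(0,\|z\|^2/n)$. Thus (\ref{chi}) and (\ref{shift}) give, uniformly over such $z$,
\[
p\,\pi(z)\ge(1+o(1))\,p\eps\,\Phi(t_0-\tau).
\]
Here $p\eps\,\Phi(t_0-\tau)$ is at least $p^{1-\vartheta}/2$ if $r\le\vartheta$. By (\ref{balance}), it equals $p^{1-q+o(1)}$ with $q<1$ if $\vartheta<r<\rho(\vartheta)$. In either case $(1-\pi(z))^p\le e^{-p\pi(z)}$ is negligible. \qed

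\subsection{Proof of Remark \ref{rem}}\label{sec:rem}

Take $t=\tau$ in the proof of Theorem \ref{thm:ub}. With probability tending to one, $\beta_j=0$ and $\|R_j\|\ge(1-3\delta)\sqrt n$. For marginal regression this follows from $P(G)\to1$. For the lasso it follows from (\ref{R}) and $P(G\cap H)\to1$, since Lemma \ref{lem:dist} gives $P(H^c)\le p^{1-r-\theta+o(1)}$. As $Z_j$ is independent of $(\beta,R_j)$, Lemma \ref{lem:score} and (\ref{T}) yield
\[
P(\beta_j=0,\ \hb_j\ne0)\ge(2+o(1))\,\bphi\bigl(\tau/(1-3\delta)\bigr)=p^{-r+o(1)}.
\]
Summing over $j$ gives the claim. \qed

\begin{thebibliography}{99}
\bibitem{BM} Bayati, M. and Montanari, A. (2011). The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} \textbf{57}, 764--785.
\bibitem{BNST} Butucea, C., Ndaoud, M., Stepanova, N. A. and Tsybakov, A. B. (2018). Variable selection with Hamming loss. \emph{Ann. Statist.} \textbf{46}, 1837--1875.
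\bibitem{FRG} Fletcher, A. K., Rangan, S. and Goyal, V. K. (2009). Necessary and sufficient conditions for sparsity pattern recovery. \emph{IEEE Trans. Inform. Theory} \textbf{55}, 5758--5772.
\bibitem{GW} G\"artner, B. and Welzl, E. (2001). A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.} \textbf{25}, 569--590.
\bibitem{GJW} Genovese, C. R., Jin, J. and Wasserman, L. (2009). Revisiting marginal regression. arXiv:0911.4080.
\bibitem{GJWY} Genovese, C. R., Jin, J., Wasserman, L. and Yao, Z. (2012). A comparison of the lasso and marginal regression. \emph{J. Mach. Learn. Res.} \textbf{13}, 2107--2143.
\bibitem{JM} Javanmard, A. and Montanari, A. (2018). Debiasing the lasso: optimal sample size for Gaussian designs. \emph{Ann. Statist.} \textbf{46}, 2593--2622.
\bibitem{JJ} Ji, P. and Jin, J. (2012). UPS delivers optimal phase diagram in high-dimensional variable selection. \emph{Ann. Statist.} \textbf{40}, 73--103.
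\bibitem{KW} Ke, Z. T. and Wang, L. (2022). A comparison of Hamming errors of representative variable selection methods. \emph{ICLR 2022}; arXiv:2203.15075.
\bibitem{NT} Ndaoud, M. and Tsybakov, A. B. (2020). Optimal variable selection and adaptive noisy compressed sensing. \emph{IEEE Trans. Inform. Theory} \textbf{66}, 2517--2532; arXiv:1809.03145.
\bibitem{SGB} Shannon, C. E., Gallager, R. G. and Berlekamp, E. R. (1967). Lower bounds to error probability for coding on discrete memoryless channels, I. \emph{Information and Control} \textbf{10}, 65--103.
\bibitem{Stein} Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} \textbf{9}, 1135--1151.
\bibitem{Tib} Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{58}, 267--288.
\bibitem{TT} Tibshirani, R. J. and Taylor, J. (2012). Degrees of freedom in lasso problems. \emph{Ann. Statist.} \textbf{40}, 1198--1232.
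\bibitem{ZHT} Zou, H., Hastie, T. and Tibshirani, R. (2007). On the ``degrees of freedom'' of the lasso. \emph{Ann. Statist.} \textbf{35}, 2173--2192.
\end{thebibliography}

\end{document}
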